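\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\BB}{\overline{B}}
\newcommand{\ot}{\otimes}
\newcommand{\di}{\diamond_{B}}
\newcommand{\la}{\triangleright}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Cleft extensions of Hopf algebroids without inversion formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebroid, cleft extension, crossed product, Hopf Galois extension}

\begin{abstract}
We give a short proof of the theorem of Han and Schauenburg that three classes of comodule algebras over a Hopf algebroid coincide: cleft extensions, Hopf Galois extensions with the normal basis property, and crossed products twisted by an invertible 2-cocycle $\sigma$. More precisely, we factor the map that defines cleftness in two ways, once through the canonical map and once through an operator given by $\sigma$. Moreover, we obtain the measuring and the cocycle from a single isomorphism of modules. No formula for the cocycle, for its inverse, or for the inverse of the canonical map is needed.
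\end{abstract}

\maketitle

\section{Introduction}

Hopf algebroids play the role of groupoids in noncommutative geometry, and their cleft extensions play the role of trivial principal bundles. The Hopf algebroids of this paper need not have an antipode. They are left bialgebroids $\cL$ over an algebra $B$ for which two maps $\lambda$ and $\mu$, recalled in Section \ref{sec:prelim}, are bijective.

For a Hopf algebra, cleft extensions are the Galois extensions with a normal basis, and also the crossed products with an invertible cocycle \cite{DT,BCM,BM}. B\"ohm and Brzezi\'nski \cite{BB} extended this to Hopf algebroids with an antipode. In the absence of an antipode, Han and Schauenburg \cite{HS24} call an extension $N\subseteq P$ cleft if a certain map $j:\cL\ot_{\BB}P\to\cL\di P$, built from a colinear map $\gamma:\cL\to P$, is bijective. They show that both characterizations persist \cite[Theorems 6.9 and 6.16]{HS24}. We reprove these results as Theorems \ref{thm:galois} and \ref{thm:main}. Of their standing flatness assumptions we keep only one, namely that $\cL$ is faithfully flat as a right $\BB$-module.

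The proof in \cite{HS24} develops a calculus for $j^{-1}$ and for mixed expressions in $\lambda^{-1}$ and $\mu^{-1}$. It then verifies explicit formulas for the measuring, for the cocycle, and for $j^{-1}$ on a crossed product. The invertibility of the cocycle of a cleft extension belongs to the statement, but is not checked there. In \cite{HS26} the same authors treat a variant for right comodule algebras, in which cleftness is defined by a pair of colinear maps so that flatness can largely be avoided. That paper relies on \cite{BB} for the passage between normal bases and crossed products, and supplies the link between the Galois condition and invertibility of the cocycle. We keep the formulation of \cite{HS24} and do not address the flatness-free statements of \cite{HS26}.

Our proof rests on two factorizations,
\[
j=\can\circ(\theta\ot_N P)\qquad\text{and}\qquad j=(\lambda\ot_{\BB}N)\circ\hat\sigma .
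\]
Here $\theta(X\ot n)=\gamma(X)n$ is the candidate for a normal basis, and $f\mapsto\hat f$ turns convolution into composition. The first factorization relates cleftness to the Galois condition. The second relates it to the invertibility of $\sigma$, in both directions at once. The measuring and the cocycle are defined implicitly by
\[
n\gamma(X)=\gamma(X_+)(X_-\la n),\qquad \gamma(X)\gamma(Y)=\gamma(X_+Y_+)\sigma(Y_-,X_-).
\]
These equations have unique solutions because $\lambda^{-1}\mu$ is an isomorphism of left $\cL$-modules, and uniqueness turns associativity into the axioms of a crossed product. The inverses of $j$, $\mu$, $\can$ and $\sigma$ are never computed. The only results we import are the standard identities for $\lambda^{-1}$ from \cite{S00} and faithfully flat descent.

Several ingredients have earlier sources. The comparison of equalizers in Lemma \ref{lem:first} is the usual argument for structure theorems of Hopf modules, cf.\ \cite{Schn}, and a version of its diagram occurs in \cite[Proposition 6.4]{HS24}. The closest antecedent of Proposition \ref{prop:dict} is \cite[\S2.4]{HS26}, where such a correspondence is obtained in one and two variables by constructing its inverse from $\mu^{-1}$. We derive it in any number of variables from Lemma \ref{lem:omega}, whose proof amounts to comparing the two fusion operators of a Hopf monad \cite{BLV}. For one variable and values in $B$, that lemma is the isomorphism between the two duals of $\cL$ found in \cite{CGK}. Finally, testing convolution invertibility by the bijectivity of a colinear operator is familiar for Hopf algebras, cf.\ \cite{S04}.

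\section{Basic algebraic preliminaries}\label{sec:prelim}

In this section we fix the notation, which follows \cite{HS24}. Let $B$ be an algebra over a field, let $\BB=\{\bar b\mid b\in B\}$ be its opposite, and put $B^e=B\ot\BB$. The letters $a,b,c,d$ denote elements of $B$. The symbols $\ot_B$, $\ot_{\BB}$, $\ot_{B^e}$ denote the usual tensor products of a right and a left module. For a left $\BB$-module $V$ and a left $B$-module $W$, we put
\[
V\di W=V\ot W/\langle \bar bv\ot w-v\ot bw\rangle .
\]

\subsection{Hopf algebroids}

A left bialgebroid over $B$ is a $B^e$-ring $\cL$ with a unital, multiplicative and coassociative map $\Delta:\cL\to\cL\di\cL$, $X\mapsto X_{(1)}\ot X_{(2)}$, and a unital map $\varepsilon:\cL\to B$, such that
\begin{gather*}
\Delta(a\bar bXc\bar d)=aX_{(1)}c\ot\bar bX_{(2)}\bar d,\qquad X_{(1)}\bar b\ot X_{(2)}=X_{(1)}\ot X_{(2)}b,\\
\varepsilon(a\bar bX)=a\varepsilon(X)b,\qquad \varepsilon(X_{(1)})X_{(2)}=X=\overline{\varepsilon(X_{(2)})}X_{(1)},\\
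\varepsilon(XY)=\varepsilon(X\varepsilon(Y))=\varepsilon(X\overline{\varepsilon(Y)}).
\end{gather*}

\begin{defi}
Consider the maps
\begin{align*}
\lambda&:\cL\ot_{\BB}\cL\to\cL\di\cL, & X\ot Y&\mapsto X_{(1)}\ot X_{(2)}Y,\\
\mu&:\cL\ot_{B}\cL\to\cL\di\cL, & X\ot Y&\mapsto X_{(1)}Y\ot X_{(2)}.
\end{align*}
We call $\cL$ a left Hopf algebroid if $\lambda$ is bijective, and a Hopf algebroid if $\lambda$ and $\mu$ are both bijective.
\end{defi}

\emph{From now on, $\cL$ is a left Hopf algebroid which is faithfully flat as a right $\BB$-module.} Write $X_+\ot X_-=\lambda^{-1}(X\ot1)$. By \cite[Proposition 3.7]{S00},
\begin{align}
(XY)_+\ot(XY)_-&=X_+Y_+\ot Y_-X_-,\qquad 1_+\ot1_-=1\ot1,\label{t:mult}\\
(a\bar bXc\bar d)_+\ot(a\bar bXc\bar d)_-&=aX_+c\ot dX_-b,\label{t:lin}\\
\bar bX_+\ot X_-&=X_+\ot X_-\bar b,\label{t:cent}\\
X_{+(1)}\ot X_{+(2)}\ot X_-&=X_{(1)}\ot X_{(2)+}\ot X_{(2)-},\label{t:plus}\\
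X_{++}\ot X_-\ot X_{+-}&=X_+\ot X_{-(1)}\ot X_{-(2)},\label{t:minus}\\
X_+\overline{\varepsilon(X_-)}&=X.\label{t:counit}
\end{align}
Here \eqref{t:plus} holds in $(\cL\di\cL)\ot_{\BB}\cL$ and \eqref{t:minus} holds in $\cL\ot_{\BB}(\cL\di\cL)$, where $\BB$ acts on the second factor of $\cL\di\cL$.

\subsection{Comodules and Galois extensions}

A left $\cL$-comodule is a $B$-bimodule $V$ with a coassociative and counital map $\delta:V\to\cL\di V$, $v\mapsto v_{(-1)}\ot v_{(0)}$, such that
\[
\delta(avb)=av_{(-1)}b\ot v_{(0)},\qquad v_{(-1)}\bar b\ot v_{(0)}=v_{(-1)}\ot v_{(0)}b .
\]
Comodule maps are colinear $B$-bimodule maps. We put $\iota(v)=1\ot v\in\cL\di V$, and call $v$ coinvariant if $\delta(v)=\iota(v)$. In that case $1\ot vb=\bar b\ot v=1\ot bv$, so $vb=bv$.

A comodule algebra is a $B$-ring $P$ which is a comodule with $\delta$ unital and multiplicative. Its coinvariants form a subalgebra $N={}^{co\cL}P$. The extension $N\subseteq P$ is Galois if
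\[
\can:P\ot_NP\to\cL\di P,\qquad p\ot q\mapsto p_{(-1)}\ot p_{(0)}q,
\]
is bijective.

For any $\BB$-ring $N$, the space $\cL\ot_{\BB}N$ is a left $\cL$-module and a left $\cL$-comodule through its first factor, and a right $N$-module through its second.

\begin{lem}\label{lem:coinv}
The map $n\mapsto1\ot n$ identifies $N$ with the coinvariants of $\cL\ot_{\BB}N$.
\end{lem}

\begin{proof}
After applying $\lambda^{-1}\ot N$, the maps $\delta$ and $\iota$ send $X\ot n$ to $X\ot1\ot n$ and $1\ot X\ot n$. So the claim is that $N\to\cL\ot_{\BB}N\rightrightarrows\cL\ot_{\BB}\cL\ot_{\BB}N$ is an equalizer. This is faithfully flat descent: after applying $\cL\ot_{\BB}-$, the diagram is split by multiplication of the first two factors.
\end{proof}

\section{Cleft extensions of Hopf algebroids}

In this section we compare cleft extensions with Galois extensions. Let $P$ be a comodule algebra and $N={}^{co\cL}P$.

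\begin{defi}[{\cite[Definitions 6.1 and 6.8]{HS24}}]\label{def:cleft}
The extension $N\subseteq P$ is cleft if $N$ is a $\BB$-ring and there is a unital $\BB$-bilinear comodule map $\gamma:\cL\to P$ for which
\[
j:\cL\ot_{\BB}P\to\cL\di P,\qquad X\ot p\mapsto X_{(1)}\ot\gamma(X_{(2)})p,
\]
is bijective. It has the normal basis property if $N$ is a $\BB$-ring and $\cL\ot_{\BB}N\simeq P$ as comodules, left $\BB$-modules and right $N$-modules.
\end{defi}

In \cite{HS24} the map $\BB\to N$ is taken to be an inclusion. Our arguments neither use nor lose this property.

\begin{lem}\label{lem:first}
Let $N$ be a $\BB$-ring and $\gamma:\cL\to P$ a $\BB$-bilinear comodule map. Define $\theta:\cL\ot_{\BB}N\to P$ by $\theta(X\ot n)=\gamma(X)n$. Then $j$ is bijective if and only if $\theta$ and $\can$ are bijective.
\end{lem}

\begin{proof}
Identifying $\cL\ot_{\BB}P$ with $(\cL\ot_{\BB}N)\ot_NP$, we have $j=\can\circ(\theta\ot_NP)$. So it is enough to show that $\theta$ is bijective whenever $j$ is.

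Let $M=\cL\di P$, with $P$ acting on the left through $\delta$. Since $j$ is right $P$-linear and bijective, the map
\[
j\ot_PM:\cL\ot_{\BB}M\to\cL\di M,\qquad X\ot Y\ot p\mapsto X_{(1)}\ot X_{(2)}Y\ot\gamma(X_{(3)})p,
\]
is bijective. Consider the diagram
\[
\begin{tikzcd}[column sep=large]
\cL\ot_{\BB}N \arrow[r] \arrow[d,"\theta"] &
\cL\ot_{\BB}P \arrow[r,shift left,"\id\ot\delta"] \arrow[r,shift right,"\id\ot\iota"'] \arrow[d,"j"] &
\cL\ot_{\BB}M \arrow[d,"j\ot_PM"]\\
P \arrow[r,"\delta"] &
\cL\di P \arrow[r,shift left,"\id\ot\delta"] \arrow[r,shift right,"\Delta\ot\id"'] &
\cL\di M .
\end{tikzcd}
\]
The left square commutes because $\gamma$ is colinear. The right square commutes for the upper arrows because $\delta$ is left $P$-linear, and for the lower arrows by the formula above with $Y=1$. The top row is an equalizer by flatness, and the bottom row is an equalizer split by the counit. Hence $\theta$ is bijective.
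\end{proof}

\begin{thm}\label{thm:galois}
The extension $N\subseteq P$ is cleft if and only if it is Galois and has the normal basis property.
\end{thm}

\begin{proof}
A cleft extension is Galois with normal basis $\theta$ by Lemma \ref{lem:first}.

Conversely, let the extension be Galois, let $\theta:\cL\ot_{\BB}N\to P$ be a normal basis, and put $u=\theta(1\ot1)$. By Lemma \ref{lem:coinv}, $\theta$ restricts to the bijection $n\mapsto un$ of $N$, so $u$ is a unit of $N$. Also $\bar bu=\theta(\bar b\ot1)=u\bar b$. Replacing $\theta$ by $X\ot n\mapsto\theta(X\ot u^{-1}n)$, we may assume that $u=1$. Then $\gamma(X)=\theta(X\ot1)$ is a unital $\BB$-bilinear comodule map with $\theta(X\ot n)=\gamma(X)n$. By Lemma \ref{lem:first}, $j$ is bijective.
\end{proof}

\section{Twisted crossed products of Hopf algebroids}

In this section we describe colinear maps by cochains, and use this to identify cleft extensions with crossed products. We assume that $\cL$ is a Hopf algebroid. For a $\BB$-ring $N$, we put $E=\cL\ot_{\BB}N$ and $\gamma(X)=X\ot1\in E$.

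\subsection{Cochains and colinear maps}

Let $\cL^r=\cL\ot_{B^e}\dots\ot_{B^e}\cL$ with $r\ge1$ factors, and let $\pi:\cL^r\to\cL$ be the multiplication. Then $\cL^r$ is a $B$-coring with the factorwise coproduct and the counit $\varepsilon\pi$. It is an $\cL$-comodule via $x\mapsto\pi(x_{(1)})\ot x_{(2)}$. An \emph{$r$-cochain} is a linear map $f:\cL^r\to N$ with
\[
f(a\bar bx)=\bar bf(x)\bar a .
\]
The $r$-cochains form the convolution algebra $A^r$ of the co-opposite coring. Its product is $(f*g)(x)=f(x_{(2)})g(x_{(1)})$, and its unit is $e(x)=\overline{\varepsilon\pi(x)}$.

For $x=X^1\ot\dots\ot X^r$ in $D^r:=\cL\ot_{\BB}\dots\ot_{\BB}\cL$, put
\[
x_+\ot x_-=(X^1_+\ot\dots\ot X^r_+)\ot(X^r_-\ot\dots\ot X^1_-)\in D^r\ot_{\BB}\cL^r .
\]
This is well defined by \eqref{t:lin} and \eqref{t:cent}: the latter carries a scalar $\bar b$ from the right of $X^i_+$ through the later factors to the left of $X^i_-$. For $f\in A^r$ we define a right $N$-linear endomorphism of $D^r\ot_{\BB}N$ by
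\[
\hat f(x\ot n)=x_+\ot f(x_-)n .
\]
Applying \eqref{t:minus} and \eqref{t:counit} to one factor of $x$ at a time, we get
\begin{equation}\label{eq:hat}
\hat f\circ\hat g=\widehat{f*g},\qquad \hat e=\id .
\end{equation}
By \eqref{t:lin}, $\hat f$ commutes with left and right multiplication by $B$ in each factor of $D^r$. Hence it descends to the quotient $\cL^r\ot_{\BB}N$, where it is a comodule map by \eqref{t:plus}. We put
\[
f^\sharp=(\pi\ot N)\circ\hat f:\cL^r\ot_{\BB}N\to E .
\]

The bijectivity of $\mu$ is used only in the following lemma.

\begin{lem}\label{lem:omega}
Let $M$ be a left $\cL$-module. For every left $B$-linear map $F:\cL^r\to M$ there is exactly one left $\BB$-linear map $f:\cL^r\to M$ such that $F(x)=\pi(x_+)f(x_-)$ for all $x$.
\end{lem}

\begin{proof}
Since $\lambda(ZX_+\ot X_-)=Z_{(1)}X\ot Z_{(2)}$, the bijection $\omega=\lambda^{-1}\mu$ is given by
\[
\omega:\cL\ot_B\cL\to\cL\ot_{\BB}\cL,\qquad Z\ot X\mapsto ZX_+\ot X_- .
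\]
It is left $\cL$-linear, and by \eqref{t:lin} and \eqref{t:cent} it satisfies
\[
\omega(Z\bar d\ot\bar cXa\bar b)=ZX_+a\ot bX_-c\bar d .
\]
We read the two sides as defining right actions of $a\bar b\ot c\bar d\in B^e\ot B^e$ on the source and the target of $\omega$. Let $V,W$ be left $B^e$-modules, and write $TV=\cL\ot_{B^e}V$. Tensoring $\omega$ with $V\ot W$ over $B^e\ot B^e$ gives an isomorphism of left $\cL$-modules
\[
T(TV\di W)\to T(V\di TW),\qquad Z\ot(X\ot v)\ot w\mapsto ZX_+\ot v\ot(X_-\ot w),
\]
where $B$ acts on the first and $\BB$ on the second factor of each product $\di$. As $\cL^r=T^r(B^e)$, the composite of $r$ such maps is an isomorphism
\[
\cL\ot_B\cL^r=T(\cL^r\di B^e)\to T(B^e\di\cL^r)=\cL\ot_{\BB}\cL^r,
\]
which sends $Z\ot x$ to $Z\pi(x_+)\ot x_-$. Now apply $\Hom_{\cL}(-,M)$.
\end{proof}

\begin{prop}\label{prop:dict}
The assignment $f\mapsto f^\sharp$ is a bijection from $A^r$ onto the set of right $N$-linear comodule maps $\cL^r\ot_{\BB}N\to E$.
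\end{prop}

\begin{proof}
Injectivity follows from Lemma \ref{lem:omega}, since $N\subseteq E$. For surjectivity, take such a map and let $F(x)$ be its value at $x\ot1$. By Lemma \ref{lem:omega}, $F(x)=\pi(x_+)f(x_-)$ for a left $\BB$-linear map $f:\cL^r\to E$. Let $\cL$ act on $\cL\di E$ through $\Delta$. Then $\delta$ is $\cL$-linear, $\iota$ is $\BB$-linear, and
\[
\pi(x_+)\,\delta f(x_-)=\delta F(x)=\pi(x_{(1)})\ot F(x_{(2)})=\pi(x_+)\,\iota f(x_-),
\]
where the second step uses colinearity and the third uses \eqref{t:plus}. Uniqueness in Lemma \ref{lem:omega} gives $\delta f=\iota f$, so $f$ takes values in $N$ by Lemma \ref{lem:coinv}. Likewise,
\[
\pi(x_+)f(ax_-)=F(x\bar a)=F(x)\bar a=\pi(x_+)f(x_-)\bar a
\]
gives $f(ax)=f(x)\bar a$. Thus $f\in A^r$, and the given map is $f^\sharp$.
\end{proof}

\subsection{Crossed products}

We write out the conditions of \cite[Definition 6.10]{HS24} for the co-opposite bialgebroid $\cL^{cop}$, treating the invertibility of the cocycle separately.

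\begin{defi}\label{def:crossed}
A measuring of $\cL^{cop}$ on $N$ is a linear map $\la:\cL\ot N\to N$ such that
\begin{itemize}
\item[(1)] $(a\bar bX)\la n=\bar b(X\la n)\bar a$,
\item[(2)] $X\la\bar b=\overline{\varepsilon(Xb)}$,
\item[(3)] $X\la(nm)=(X_{(2)}\la n)(X_{(1)}\la m)$.
\end{itemize}
A measuring and a cochain $\sigma\in A^2$ form a crossed system if
\begin{itemize}
\item[(i)] $1\la n=n$,
\item[(ii)] $\sigma(X,1)=\sigma(1,X)=\overline{\varepsilon(X)}$,
\item[(iii)] $\sigma(X,Yb)=\sigma(X,Y\bar b)$,
\item[(iv)] $\sigma(X_{(2)},Y_{(2)}Z_{(2)})(X_{(1)}\la\sigma(Y_{(1)},Z_{(1)}))=\sigma(X_{(2)}Y_{(2)},Z)\sigma(X_{(1)},Y_{(1)})$,
\item[(v)] $\sigma(X_{(2)},Y_{(2)})(X_{(1)}\la(Y_{(1)}\la n))=((X_{(2)}Y_{(2)})\la n)\sigma(X_{(1)},Y_{(1)})$.
\end{itemize}
The cocycle $\sigma$ is called invertible if it is a unit of $A^2$. The crossed product $\cL\#_\sigma N$ is the comodule $E$ with the multiplication
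\begin{equation}\label{eq:prod}
(X\ot n)(Y\ot m)=X_+Y_+\ot\sigma(Y_{-(2)},X_-)(Y_{-(1)}\la n)m .
\end{equation}
\end{defi}

\begin{rem}\label{rem:cochains}
Conditions (1)--(3) give $X\la(\bar bn\bar a)=(Xa\bar b)\la n$. Hence both sides of (v) are convolution products of 2-cochains. For $n=\bar b$ they reduce to $\sigma(X,Yb)$ and $\sigma(X,Y\bar b)$, so (v) implies (iii). Given (iii), the two sides of (iv) are convolution products of 3-cochains: of $\sigma(X,YZ)$ with $X\la\sigma(Y,Z)$, and of $\sigma(XY,Z)$ with $\sigma(X,Y\varepsilon(Z))$.

Condition (i) is not listed in \cite{HS24}, but it is forced if \eqref{eq:prod} is to have a unit. Indeed, $1\ot1$ is a left unit by (ii), and $(1\ot n)(1\ot1)=1\ot(1\la n)$.
\end{rem}

For a map $\la$ satisfying (1), define $\alpha_n\in A^1$ by $\alpha_n(X)=X\la n$. By \eqref{t:cent} and \eqref{t:counit}, the cochain $X\mapsto\overline{\varepsilon(Xb)}$ corresponds to left multiplication by $\bar b$ on $E$. So by \eqref{eq:hat} and Proposition \ref{prop:dict} for $r=1$,
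\begin{equation}\label{eq:meas}
\text{(2) and (3)}\iff n\xi:=\hat\alpha_n(\xi)\text{ is an action of $N$ on $E$ extending that of $\BB$.}
\end{equation}

\begin{lem}\label{lem:assoc}
For a measuring $\la$ and $\sigma\in A^2$, the product \eqref{eq:prod} is well defined. It is associative with unit $1\ot1$ if and only if $(\la,\sigma)$ is a crossed system. In that case $\cL\#_\sigma N$ is a comodule algebra, and for $\xi\in E$ we have
\begin{equation}\label{eq:norm}
(1\ot\bar b)\xi=\bar b\xi,\qquad \xi(1\ot n)=\xi n .
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:meas}, $E$ is an $N$-bimodule, and $E\ot_NE=\cL\ot_{\BB}E$. By \eqref{t:minus}, formula \eqref{eq:prod} reads
\begin{equation}\label{eq:prod2}
(X\ot n)\xi=\sigma^\sharp(X\ot n\xi).
\end{equation}
So the product is a well-defined right $N$-linear map $E\ot_NE\to E$. Since $\hat\alpha_n$ and $\sigma^\sharp$ are comodule maps, it also defines a comodule map $E\ot_BE\to E$ for the diagonal coaction.

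The element $\gamma(1)$ is a unit for this product if and only if $n\gamma(1)=\gamma(1)n$ and $\gamma(X)\gamma(1)=\gamma(X)=\gamma(1)\gamma(X)$. The first condition is (i). The second reads
\[
X_+\ot\sigma(1,X_-)=X_+\ot\overline{\varepsilon(X_-)}=X_+\ot\sigma(X_-,1),
\]
which is (ii) by Proposition \ref{prop:dict}. Assume these conditions. Then $(1\ot n)\xi=n\xi$ and $\xi(1\ot n)=\xi n$, which gives \eqref{eq:norm}.

The right $N$-modules $E\ot_NE$ and $E\ot_NE\ot_NE$ are generated by tensors of elements $\gamma(X)$. Hence the product is associative if and only if it is left $N$-linear on pairs of such elements and associative on triples of them. By \eqref{t:mult} and \eqref{t:minus},
\begin{align*}
(n\gamma(X))\gamma(Y)&=X_+Y_+\ot\sigma(Y_{-(2)},X_{-(2)})\bigl(Y_{-(1)}\la(X_{-(1)}\la n)\bigr),\\
n(\gamma(X)\gamma(Y))&=X_+Y_+\ot\bigl((Y_{-(2)}X_{-(2)})\la n\bigr)\sigma(Y_{-(1)},X_{-(1)}).
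\end{align*}
These are the images under $\sharp$ of the two sides of (v). By Proposition \ref{prop:dict}, left $N$-linearity is therefore equivalent to (v), and (v) implies (iii). In the same way,
\begin{align*}
(\gamma(X)\gamma(Y))\gamma(Z)&=X_+Y_+Z_+\ot\sigma(Z_{-(2)},Y_{-(2)}X_{-(2)})\bigl(Z_{-(1)}\la\sigma(Y_{-(1)},X_{-(1)})\bigr),\\
\gamma(X)(\gamma(Y)\gamma(Z))&=X_+Y_+Z_+\ot\sigma(Z_{-(2)}Y_{-(2)},X_-)\sigma(Z_{-(1)},Y_{-(1)})
\end{align*}
are the images of the two sides of (iv). So they agree if and only if (iv) holds.
\end{proof}

\begin{lem}\label{lem:every}
Every comodule algebra structure on the comodule $E$ which satisfies \eqref{eq:norm} is a crossed product.
\end{lem}

\begin{proof}
By \eqref{eq:norm}, the unit is $1\ot1$ and $n\mapsto1\ot n$ is an algebra map. As $1\ot n$ is coinvariant, left multiplication by it is a right $N$-linear comodule map. By Proposition \ref{prop:dict} it equals $\hat\alpha_n$ for a unique $\alpha_n\in A^1$, and $X\la n:=\alpha_n(X)$ is a measuring by \eqref{eq:meas}.

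Again by \eqref{eq:norm}, the formula $X\ot Y\ot m\mapsto\gamma(X)\gamma(Y)m$ defines a right $N$-linear comodule map on $\cL^2\ot_{\BB}N$. It equals $\sigma^\sharp$ for a unique $\sigma\in A^2$. Since $(X\ot n)\xi=\gamma(X)((1\ot n)\xi)$, the product is \eqref{eq:prod2}. It is associative and unital, so $(\la,\sigma)$ is a crossed system by Lemma \ref{lem:assoc}.
\end{proof}

\subsection{Invertible cocycles and cleft extensions}

By Lemma \ref{lem:coinv} and \eqref{eq:norm}, a crossed product has coinvariants $N$, and $\gamma:\cL\to\cL\#_\sigma N$ is a unital $\BB$-bilinear comodule map. Let $j$ be the map attached to $\gamma$ in Definition \ref{def:cleft}.

\begin{lem}\label{lem:second}
For a crossed product $\cL\#_\sigma N$, the map $j$ is bijective if and only if $\sigma$ is invertible.
\end{lem}

\begin{proof}
On $\cL\ot_{\BB}E=D^2\ot_{\BB}N$ we have
\begin{align*}
j(X\ot Y\ot n)&=X_{(1)}\ot X_{(2)+}Y_+\ot\sigma(Y_-,X_{(2)-})n\\
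&=X_{+(1)}\ot X_{+(2)}Y_+\ot\sigma(Y_-,X_-)n\\
&=(\lambda\ot N)\,\hat\sigma(X\ot Y\ot n),
\end{align*}
where the second step uses \eqref{t:plus}. So $j$ is bijective if and only if $\hat\sigma$ is. By \eqref{eq:hat}, this is the case if $\sigma$ is invertible.

Conversely, let $\hat\sigma$ be bijective. Its inverse also commutes with the multiplications by $B$ in each factor. Hence $\hat\sigma$ descends to a right $N$-linear comodule automorphism of $\cL^2\ot_{\BB}N$. Since $f^\sharp\circ\hat\sigma=(f*\sigma)^\sharp$, Proposition \ref{prop:dict} shows that $f\mapsto f*\sigma$ is a bijection of $A^2$. Choose $\tau$ with $\tau*\sigma=e$. Then $(\sigma*\tau)*\sigma=e*\sigma$, so $\sigma*\tau=e$ as well.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cL$ be a Hopf algebroid over $B$ which is faithfully flat as a right $\BB$-module. For a left $\cL$-comodule algebra $P$ with $N={}^{co\cL}P$, the following are equivalent:
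\begin{itemize}
\item[(a)] $N\subseteq P$ is cleft;
\item[(b)] $N\subseteq P$ is Galois and has the normal basis property;
\item[(c)] $N$ is a $\BB$-ring, and $P\simeq\cL\#_\sigma N$ as comodule algebras for a crossed system $(\la,\sigma)$ with $\sigma$ invertible.
\end{itemize}
\end{thm}

\begin{proof}
Conditions (a) and (b) are equivalent by Theorem \ref{thm:galois}.

Assume (a). The map $\theta:E\to P$ of Lemma \ref{lem:first} is an isomorphism of comodules, left $\BB$-modules and right $N$-modules, and $\theta(1\ot n)=n$. Transported along $\theta$, the product of $P$ satisfies \eqref{eq:norm}, and the cleaving map becomes $X\mapsto X\ot1$. So $P$ is a crossed product by Lemma \ref{lem:every}, and its cocycle is invertible by Lemma \ref{lem:second}.

Assume (c). Then $\cL\#_\sigma N$ is cleft by Lemma \ref{lem:second}, and cleftness is preserved by isomorphisms of comodule algebras.
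\end{proof}

\end{document}
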